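\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand\R{\mathbb R}
\newcommand\F{\mathbb F}
\newcommand\one{\mathbf 1}
\newcommand\e{\mathrm e}
\newcommand{\indlim}{\operatornamewithlimits{ind\,lim}}
\newcommand{\prlim}{\operatornamewithlimits{proj\,lim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}{\Large\bf Lie structures of the Sheffer group over an arbitrary\\[1mm] inductive limit of Banach spaces}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}

\noindent Let $\Phi$ be a Hausdorff inductive limit of any family of real or complex Banach spaces, and let $\mathbb S(\Phi)$ be the group of monic Sheffer operators on polynomials on $\Phi'$. Finkelshtein, Lytvynov and Oliveira stated that $\mathbb S(\Phi)$ is a regular Lie group in Milnor's sense whenever $\Phi$ is a strict (LB)-space. We determine the exact range of validity of such statements. With its exponential chart, $\mathbb S(\Phi)$ is a regular Lie group in the sense of Kriegl and Michor if and only if $\Phi$ is locally complete, and in the sense of Milnor if and only if $\Phi$ is a Banach space. If $\Phi$ is not normable, then $\mathbb S(\Phi)$ is not even abstractly isomorphic to a Milnor Lie group with surjective exponential map. Nevertheless, $\mathbb S(\Phi)$ is always a directed union of explicit regular Milnor Lie groups. For locally complete $\Phi$, every connected topological group of Sheffer operators that contains the translations, and satisfies two natural continuity conditions, lies in one of them. We also treat non-monic Sheffer operators.
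}

\section{Introduction}

Consider monic polynomials $p_k(z)$ of degree $k\in\mathbb N_0$ over $\F=\R$ or $\mathbb C$. They form a Sheffer sequence when $\sum_k p_k(z)\xi^k/k!=A(\xi)\exp[zB(\xi)]$ for some formal power series $A(\xi)=1+a_1\xi+\cdots$ and $B(\xi)=\xi+b_2\xi^2+\cdots$. The linear map $z^k\mapsto p_k(z)$ is then a Sheffer operator. A basic fact of umbral calculus is that these operators form a group $\mathbb S(\F)$, see \cite{Roman}. This group is isomorphic to the Riordan group \cite{HHS}, whose structure as a Lie group in Milnor's sense \cite{Milnor} was studied by Cheon et al.\ \cite{Cheon}, also in the non-monic case.

Sheffer sequences in infinite dimensions were defined in \cite{FKLO}. Here $\xi$ ranges over a space $\Phi$ of test functions, $z$ is replaced by $\omega\in\Phi'$, and the generating function is $A(\xi)\exp\langle\omega,B(\xi)\rangle$ with formal tensor power series $A$ and $B$. Finkelshtein, Lytvynov and Oliveira \cite{FLO} studied the corresponding set $\mathbb S(\Phi)$ of operators for a strict (LB)-space $\Phi$, their leading example being the space $C_{\mathrm c}(X)$ of compactly supported continuous functions. They showed that $\mathbb S(\Phi)$ is a group, and identified the logarithms of its elements as the operators
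\begin{equation}\label{intro}
\sum_{k\ge1}\alpha_k\nabla^k+\sum_{k\ge2}\langle\omega,\beta_k\nabla^k\rangle ,
\end{equation}
which form a Lie algebra $\mathfrak s(\Phi)$. Their main result, \cite[Theorem~5.7]{FLO}, states that $\exp:\mathfrak s(\Phi)\to\mathbb S(\Phi)$ is a global parametrization of a regular Lie group in Milnor's sense. More recently, Alharthi and Lytvynov \cite{AL} constructed the Sheffer group, including non-monic operators, over an arbitrary vector space. Their construction is purely algebraic.

It is natural to ask for which spaces $\Phi$ the Sheffer group is a regular Lie group. We answer this question for all Hausdorff inductive limits of Banach spaces, with no assumption of countability, strictness or completeness. This class includes the Fr\'echet spaces, the (LF)-spaces, the spaces $\mathcal D'$ and $\mathcal S'$ of distributions, and every vector space with its finest locally convex topology (the setting of \cite{AL}). There are two standard notions of an infinite-dimensional Lie group: that of Milnor, and the convenient one of Kriegl and Michor \cite{KM}. They agree for Fr\'echet model spaces, but here they lead to different answers. With the exponential chart (Theorem~\ref{main}),
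\begin{align*}
\mathbb S(\Phi)\text{ is a regular convenient Lie group}\quad&\Longleftrightarrow\quad\Phi\text{ is locally complete},\\
\mathbb S(\Phi)\text{ is a regular Milnor Lie group}\quad&\Longleftrightarrow\quad\Phi\text{ is a Banach space}.
\end{align*}
Every sequentially complete space is locally complete, so the first equivalence goes well beyond (LB)-spaces. The second one shows that \cite[Theorem~5.7]{FLO} is correct for Banach spaces and incorrect for every other strict (LB)-space, for instance for $C_{\mathrm c}(\R)$. The gap in its proof is located in Remark~\ref{gap}. The algebraic results of \cite{FLO} quoted above are not affected.

This failure cannot be repaired by a change of topology. If $\Phi$ is not normable, then the abstract group $\mathbb S(\Phi)$ has no Hausdorff group topology in which every element lies on a continuous one-parameter subgroup, and $\mathfrak s(\Phi)$ is not the Lie algebra of any Milnor Lie group (Theorem~\ref{top}).

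We also determine how much of Milnor's theory survives. For every $\Phi$, the Sheffer operators that obey a given propagation bound $\varphi$ form a regular Milnor Lie group $\mathbb S_\varphi(\Phi)$, and these groups exhaust $\mathbb S(\Phi)$ (Theorem~\ref{prop}). For locally complete $\Phi$, they are cofinal among the connected topological groups of Sheffer operators that contain the translations (Theorem~\ref{max}). Finally, we remove the assumption of monicity. Over a Banach space, the group of all Sheffer operators is an $L^1$-regular Fr\'echet Lie group, and its Lie algebra is obtained by allowing $\alpha_0$ and $\beta_1$ in \eqref{intro}. Over any other strict (LB)-space, it has no natural structure of a regular Lie group in either sense (Theorem~\ref{nonmonic}).

Let us comment on the origin of the methods. That composition of operators is discontinuous on non-normable spaces is classical \cite{Maissen}. Esterle \cite{Esterle} and \.Zelazko \cite{Zelazko} studied when the algebra of all continuous operators has some topology with jointly continuous multiplication. Recovering a pairing from commutators in a Heisenberg group is also a familiar device, see e.g.\ \cite{Megrelishvili}. Theorem~\ref{top} combines these ideas with an interpolation argument (Lemma~\ref{pairing}), which is needed because an abstract group determines only the rational powers of its elements. Integrating graded Lie algebras degree by degree is standard; see \cite{Neeb} for formal diffeomorphisms, \cite{BDS,BS} for character groups of Hopf algebras, and \cite{Magnot} for groups of series in the Fr\"olicher setting.

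Section~\ref{prel} introduces the spaces of tensors and operators. Section~\ref{alg} extends the algebraic results of \cite{FLO} to our setting, with proofs that use no joint continuity. Section~\ref{sectop} deals with group topologies, and Section~\ref{lie} with Lie structures. The Appendix contains the definitions and facts from Lie theory that we use.

\section{Preliminaries}\label{prel}

\subsection{Inductive limits of Banach spaces}

All locally convex spaces (l.c.s.) are Hausdorff. We refer to \cite{PCB,Schaefer} for their general theory. A \emph{step} of an l.c.s.\ is a vector subspace with a Banach norm for which the inclusion is continuous. The sum of two steps is a step, and so is the range of a continuous linear map defined on a Banach space. Inclusions between steps are continuous by the closed graph theorem.

Throughout, \emph{$\Phi\ne\{0\}$ is an l.c.s.\ over $\F$ that is an inductive limit of Banach spaces}, i.e., an ultrabornological space. Then $\Phi$ is barrelled and is the inductive limit of its steps. We fix a family $\mathcal E$ of steps such that each step is contained in a member of $\mathcal E$. For an (LB)-space $\indlim_n\Phi_n$ we take $\mathcal E=\{\Phi_n\}$, which is allowed by Grothendieck's factorization theorem. For a Banach space we take $\mathcal E=\{\Phi\}$. Unless stated otherwise, $E$ and $F$ denote members of $\mathcal E$.

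An l.c.s.\ is \emph{locally complete} if each of its bounded subsets is a bounded subset of a step. Such spaces are called convenient in \cite{KM}. By \cite[Theorem~2.14]{KM}, this property holds if and only if every smooth curve has an antiderivative, and it implies that weakly smooth curves are smooth. A locally complete normed space is a Banach space.

\begin{lemma}\label{normable}
The space $\Phi$ is normable if it is spanned by a weakly bounded set, or if $\Phi'$ is spanned by a pointwise bounded set.
\end{lemma}

\begin{proof}
Take the closed absolutely convex hull of the set in the first case, and its polar in the second. This is a weakly bounded barrel in $\Phi$, hence a bounded neighborhood of zero.
\end{proof}

\subsection{Tensor powers and operators between them}

For a Banach space $E$, let $E^{\hat\odot k}$ be the closed span of the vectors $\xi^{\otimes k}$ in the completed injective tensor power of $E$, and let $E^{\hat\odot0}=\F$. Bounded operators $T:E^{\hat\odot k}\to F^{\hat\odot i}$ and $S:E^{\hat\odot l}\to F^{\hat\odot j}$ have a symmetric tensor product $T\odot S:E^{\hat\odot(k+l)}\to F^{\hat\odot(i+j)}$. It sends $\xi^{\otimes(k+l)}$ to $T\xi^{\otimes k}\odot S\xi^{\otimes l}$ and has norm at most $\|T\|\|S\|$, see \cite[Chapter~3]{Ryan} and \cite[Section~2.2]{FLO}.

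If $E$ is a step, then $f\in E^{\hat\odot k}$ is determined by the function $\omega\mapsto\langle\omega^{\otimes k},f\rangle$ on $\Phi'$. This follows by polarization, because $f$ is a separately weak$^*$ continuous symmetric $k$-linear form on $E'$, and the restrictions of the elements of $\Phi'$ are weak$^*$ dense in $E'$. So $E^{\hat\odot k}\subset F^{\hat\odot k}$ for $E\subset F$, and $\Phi^{\hat\odot k}:=\indlim_E E^{\hat\odot k}$ is Hausdorff. Its identity operator is denoted by $\one_k$.

For a linear map $T:\Phi^{\hat\odot k}\to\Phi^{\hat\odot i}$, let $\|T\|_{E,F}$ be its norm as an operator $E^{\hat\odot k}\to F^{\hat\odot i}$, or $\infty$ if it does not restrict to a bounded operator between these spaces. For $i=0$ we write $\|T\|_E$. Let $\mathcal L_{ik}$ consist of those $T$ such that, for each $E$, there is an $F$ with $\|T\|_{E,F}<\infty$. We topologize this space as
$$\mathcal L_{ik}=\prlim_{E}\,\indlim_{F}\,\mathcal L(E^{\hat\odot k},F^{\hat\odot i}).$$
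The functionals $T\mapsto\langle\omega^{\otimes i},Tf\rangle$ are continuous and separate points. If $i\le1$, or if $\Phi$ is an (LB)-space, then $\mathcal L_{ik}$ consists of all continuous operators. For a strict (LB)-space, these are exactly the spaces and topologies of \cite{FLO}.

A set $H\subset\mathcal L_{ik}$ is \emph{equibounded} if, for each $E$, there is an $F$ with $\sup_{T\in H}\|T\|_{E,F}<\infty$. Equibounded sets are bounded. Since
\begin{equation}\label{est}
\|TS\|_{E,F_2}\le\|T\|_{F_1,F_2}\|S\|_{E,F_1},\qquad \|T\odot S\|_{E,F}\le\|T\|_{E,F}\|S\|_{E,F},
\end{equation}
both products take pairs of equibounded sets to equibounded sets.

\begin{lemma}\label{bounded}
Let $\Phi$ be locally complete and $i\le1$.

(i) Bounded subsets of $\mathcal L_{ik}$ are equibounded, and $\mathcal L_{ik}$ is locally complete. For a strict (LB)-space $\Phi$, this holds for all $i$.

(ii) A curve $T(t)$ in $\mathcal L_{ik}$ is smooth if all the functions $\langle\omega^{\otimes i},T(t)f\rangle$ are smooth.
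\end{lemma}

\begin{proof}
(i) Let $H$ be bounded, and let $K$ be the unit ball of $E^{\hat\odot k}$. The seminorms $T\mapsto\sup_{f\in K}|\langle\omega^{\otimes i},Tf\rangle|$ are continuous. Hence, for $i\le1$, the set $\bigcup_{T\in H}T(K)$ is weakly bounded, so it is bounded in a step. For a strict (LB)-space and any $i$, the limit $\indlim_F\mathcal L(E^{\hat\odot k},F^{\hat\odot i})$ is countable and strict, so each of its bounded sets is bounded in one of its terms. In both cases there are $F(E)$ and $C_E>0$ with $\|T\|_{E,F(E)}\le C_E$ on $H$. The operators with $\sup_E\|T\|_{E,F(E)}/C_E<\infty$ form a Banach space, which is a step of $\mathcal L_{ik}$, and $H$ is bounded in it.

(ii) Each curve $T(t)f$ is weakly smooth, hence smooth. A curve of bounded linear maps between locally complete spaces that is smooth at each vector is smooth for the topology of bounded convergence \cite[Theorem~5.18]{KM}. We apply this to the restriction of $T(t)$ to $E^{\hat\odot k}$. By the argument in (i), the topology of bounded convergence has the same bounded sets as $\indlim_F\mathcal L(E^{\hat\odot k},F^{\hat\odot i})$, and therefore the same smooth curves \cite[Section~1]{KM}. It remains to pass to the projective limit.
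\end{proof}

\subsection{Polynomials and block matrices}

Let $\mathcal P(\Phi')$ be the space of finite sums $p(\omega)=\sum_k\langle\omega^{\otimes k},f^{(k)}\rangle$ with $f^{(k)}\in\Phi^{\hat\odot k}$. Let $\mathbb U(\Phi)=\prod_{0\le i\le k}\mathcal L_{ik}$ be the algebra of upper triangular block matrices $P=[P_{ik}]$, with the product topology. It acts faithfully on $\mathcal P(\Phi')$ by
$$P\langle\cdot^{\otimes k},f\rangle=\sum_{i\le k}\langle\cdot^{\otimes i},P_{ik}f\rangle.$$
The \emph{part of degree $d$} of $P$, denoted by $P_{[d]}$, consists of the entries with $k-i=d$. Degrees add under multiplication.

Put $\mathbb V(\Phi)=\{V:V_{[0]}=0\}$ and $\mathbb M(\Phi)=\one+\mathbb V(\Phi)$. The series for $\exp:\mathbb V(\Phi)\to\mathbb M(\Phi)$ and $\log:\mathbb M(\Phi)\to\mathbb V(\Phi)$ are finite in each degree and define mutually inverse maps. So $\mathbb M(\Phi)$ is a group in which $n$th roots are unique, and the entries of $P^t:=\exp(t\log P)$ are polynomials in $t\in\F$.

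We call a map between products of spaces $\mathcal L_{ik}$ ($i\le k$) a \emph{tensor polynomial} if each of its components is obtained from the components of the argument and the operators $\one_k$ by finitely many linear combinations, operator products and products $\odot$. Compositions of tensor polynomials are tensor polynomials. Examples are $\exp$ and $\log$.

\section{The Sheffer group and its Lie algebra}\label{alg}

A formal tensor power series is an expression $C(\xi)=\sum_kC_k\xi^{\otimes k}$ with $C_k\in\mathcal L_{ik}$. Identities between such series are understood coefficientwise. By polarization, they remain true when $\xi$ is replaced by a $\Phi$-valued series without constant term. For such a series $\beta$, we put
$$D_\beta C(\xi)=\sum_{k,l}k\,C_k(\one_{k-1}\odot\beta_l)\,\xi^{\otimes(k+l-1)}.$$
Operators from $\mathbb U(\Phi)$ act coefficientwise on the $\mathcal P(\Phi')$-valued series $\e(\xi):=\exp\langle\cdot,\xi\rangle$, and they are determined by this action.

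An operator $P\in\mathbb M(\Phi)$ is a \emph{Sheffer operator} if
\begin{equation}\label{sheffer}
P\e(\xi)=A(\xi)\,\e(B(\xi)),
\end{equation}
where $A(\xi)=\sum_{k\ge0}A_k\xi^{\otimes k}$ and $B(\xi)=\sum_{k\ge1}B_k\xi^{\otimes k}$ with $A_k\in\mathcal L_{0k}$, $B_k\in\mathcal L_{1k}$, $A_0=1$ and $B_1=\one_1$. These operators form the set $\mathbb S(\Phi)$. Its subsets $\mathbb A(\Phi)$ of \emph{Appell operators} and $\mathbb B(\Phi)$ of \emph{umbral operators} are defined by $B(\xi)=\xi$ and by $A(\xi)=1$, respectively.

In terms of the row series $P_i(\xi):=\sum_k\frac{i!}{k!}P_{ik}\xi^{\otimes k}$, condition \eqref{sheffer} reads $P_i=A\,B^{\odot i}$ for all $i$. Thus $A=P_0$ and $B=P_1/P_0$. Hence each element of $\mathbb M(\Phi)$ shares its rows $0$ and $1$ with exactly one Sheffer operator, and $P\in\mathbb M(\Phi)$ is a Sheffer operator if and only if
\begin{equation}\label{equations}
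P_0(\xi)^{i-1}P_i(\xi)=P_1(\xi)^{\odot i},\qquad i\ge2.
\end{equation}
The maps $(A,B)\mapsto P$ and $P\mapsto(A,B)$ are tensor polynomials.

Let $\mathcal W(\Phi)=\prod_{d\ge1}(\mathcal L_{0d}\times\mathcal L_{1,d+1})$. We write its elements as pairs of series $\alpha(\xi)=\sum_{k\ge1}\alpha_k\xi^{\otimes k}$ and $\beta(\xi)=\sum_{k\ge2}\beta_k\xi^{\otimes k}$. Define $V=\mathcal R(\alpha,\beta)\in\mathbb V(\Phi)$ by either of the equivalent formulas
\begin{equation}\label{R}
V\e(\xi)=\big(\alpha(\xi)+\langle\cdot,\beta(\xi)\rangle\big)\e(\xi),\qquad
V_{ik}=\frac{k!}{i!}\big(\alpha_{k-i}\odot\one_i+i\,\beta_{k-i+1}\odot\one_{i-1}\big).
\end{equation}
This is the operator \eqref{intro}. Let $\mathfrak s(\Phi)$ be the range of $\mathcal R$, and let $\mathfrak a(\Phi)$ and $\mathfrak b(\Phi)$ be its subspaces given by $\beta=0$ and by $\alpha=0$.

For strict (LB)-spaces, the algebraic content of the next proposition is due to \cite{FLO}. See also \cite[Theorem~7.1]{AL} for the group law.

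\begin{proposition}\label{algebra}
(i) The map $\mathcal R$ is a topological isomorphism onto $\mathfrak s(\Phi)$, which is a closed, complemented, graded Lie subalgebra of $\mathbb V(\Phi)$. Moreover,
\begin{multline}\label{bracket}
[\mathcal R(\alpha^{(1)},\beta^{(1)}),\mathcal R(\alpha^{(2)},\beta^{(2)})]\\
=\mathcal R\big(D_{\beta^{(2)}}\alpha^{(1)}-D_{\beta^{(1)}}\alpha^{(2)},\,D_{\beta^{(2)}}\beta^{(1)}-D_{\beta^{(1)}}\beta^{(2)}\big).
\end{multline}

(ii) The set $\mathbb S(\Phi)$ is a group, equal to $\mathbb A(\Phi)\rtimes\mathbb B(\Phi)$. The map $\exp$ takes $\mathfrak s(\Phi)$, $\mathfrak a(\Phi)$, $\mathfrak b(\Phi)$ bijectively onto $\mathbb S(\Phi)$, $\mathbb A(\Phi)$, $\mathbb B(\Phi)$.
\end{proposition}

\begin{proof}
(i) The linear maps $T\mapsto T\odot\one_j$ are continuous by \eqref{est}. Hence $\mathcal R$ is continuous, and it has the continuous left inverse $\Pi:\mathbb V(\Phi)\to\mathcal W(\Phi)$ given by
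$$\alpha_k=V_{0k}/k!,\qquad\beta_k=V_{1k}/k!-\alpha_{k-1}\odot\one_1.$$
Both $\mathcal R$ and $\Pi$ are tensor polynomials. Let $V^{(m)}=\mathcal R(\alpha^{(m)},\beta^{(m)})$ and $u^{(m)}=\alpha^{(m)}+\langle\cdot,\beta^{(m)}\rangle$. We have $V^{(2)}\e=\alpha^{(2)}\e+D_{\beta^{(2)}}\e$. The operator $V^{(1)}$ commutes with multiplication by scalar series and with differentiation in $\xi$, so
$$V^{(1)}V^{(2)}\e=\big(u^{(1)}u^{(2)}+D_{\beta^{(2)}}u^{(1)}\big)\e.$$
This gives \eqref{bracket}.

(ii) Applying \eqref{sheffer} twice, we get
\begin{equation}\label{product}
P^{(1)}P^{(2)}\e(\xi)=A^{(2)}(\xi)\,A^{(1)}(B^{(2)}(\xi))\,\e\big(B^{(1)}(B^{(2)}(\xi))\big).
\end{equation}
So $\mathbb S(\Phi)$ is closed under products. Let $P\in\mathbb S(\Phi)$ and $V=\log P$. The equations \eqref{equations} for $P^t$ are coefficientwise polynomial in $t$ and hold for $t\in\mathbb N$. Hence they hold for all $t$, and in particular $P^{-1}\in\mathbb S(\Phi)$. Differentiating them at $t=0$ gives
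$$(i-1)V_0(\xi)\xi^{\otimes i}+V_i(\xi)=iV_1(\xi)\odot\xi^{\otimes(i-1)}.$$
This is \eqref{R} with $\alpha=V_0$ and $\beta(\xi)=V_1(\xi)-\alpha(\xi)\xi$. So $V\in\mathfrak s(\Phi)$.

Conversely, let $V\in\mathfrak s(\Phi)$. Let $P$ be the Sheffer operator with the same rows $0$ and $1$ as $\exp V$, and let $W=\log P\in\mathfrak s(\Phi)$. Suppose that $W\neq V$, and let $d$ be the lowest degree in which they differ. Then $(W-V)_{[d]}=(P-\exp V)_{[d]}$ is an element of $\mathfrak s(\Phi)$ annihilated by $\Pi$. So it vanishes, a contradiction. Hence $\exp V=P$.

The semidirect decomposition follows from \eqref{product}. The claim on $\mathfrak a(\Phi)$ follows from $\exp(\mathcal R(\alpha,0))\e=e^{\alpha}\e$. The claim on $\mathfrak b(\Phi)$ holds because row $0$ of $V$ vanishes if and only if row $0$ of $\exp V-\one$ does.
\end{proof}

\section{Group topologies on the Sheffer group}\label{sectop}

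Put $\mathbb K=\mathbb Q$ if $\F=\R$, and $\mathbb K=\mathbb Q+i\mathbb Q$ if $\F=\mathbb C$. A subset $U$ of a vector space is \emph{$\mathbb K$-absorbing} if, for each vector $x$, we have $qx\in U$ for all $q\in\mathbb K$ of sufficiently small modulus.

\begin{lemma}\label{pairing}
Let $\Psi$ be a non-normable inductive limit of Banach spaces, and let $U\subset\Psi'$ and $W\subset\Psi$ be $\mathbb K$-absorbing. Then $\sigma(w)=1$ for some $\sigma\in U+U$ and $w\in W$.
\end{lemma}

\begin{proof}
Suppose first that all steps of $\Psi$ are finite-dimensional, so that all linear functionals are continuous. Since $\dim\Psi=\infty$, we can choose linearly independent $w_1,w_2,\ldots\in W$ and $\tau\in\Psi'$ with $\tau(w_j)=j$. For large $j$, take $\sigma=\tau/j$ and $w=w_j$.

Now suppose that $\Psi$ has an infinite-dimensional step $E$. By Lemma~\ref{normable},
$$L:=\{v\in\Psi:\sup\nolimits_{\sigma\in U}|\sigma(v)|<\infty\}$$
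is a proper vector subspace. Fix $v_0\notin L$. We construct, for $j\ge1$, functionals $\sigma_j\in U+U$ and vectors $x_j\in E$ such that $v_j:=v_{j-1}+x_j\notin L$ and
$$\|x_j\|_E\le2^{-j},\qquad\sigma_l(x_j)=0\ \ (l<j),\qquad q_j:=\sigma_j(v_j)\in\mathbb K,\qquad|q_j|>j.$$
At stage $j$, choose $y\in E\setminus\{0\}$ annihilated by $\sigma_1,\dots,\sigma_{j-1}$. Since $v_{j-1}\notin L$, some element of $U$ has modulus greater than $j$ at $v_{j-1}$. Adding a small rational multiple of a functional that does not vanish at $y$, we get $\sigma_j\in U+U$ with $|\sigma_j(v_{j-1})|>j$ and $\sigma_j(y)\ne0$. The numbers $\delta\in\F$ with $\sigma_j(v_{j-1}+\delta y)\in\mathbb K$ are dense, and $v_{j-1}+\delta y\in L$ for at most one $\delta$. So we can take $x_j=\delta y$ with a suitable small $\delta$.

Let $v=v_0+\sum_jx_j$. Then $\sigma_j(v)=q_j$ for all $j$. For large $j$, take $\sigma=\sigma_j$ and $w=v/q_j$.
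\end{proof}

\begin{theorem}\label{top}
The following statements are equivalent.

(a) $\Phi$ is normable.

(b) $\mathbb S(\Phi)$ has a Hausdorff group topology in which each element lies in the range of a continuous homomorphism $\R\to\mathbb S(\Phi)$.

(c) $\mathbb S(\Phi)$ has a connected group topology for which the function $P\mapsto P_{02}\,\xi^{\otimes2}$ is continuous for at least one $\xi\ne0$.

(d) $\mathfrak s(\Phi)$ has a Hausdorff real vector topology for which the bracket is jointly continuous.

In particular, if $\Phi$ is not normable, then $\mathbb S(\Phi)$ is not isomorphic, as an abstract group, to a Milnor Lie group with surjective exponential map. The same is then true of $\mathbb B(\Phi)$ and $\mathbb M(\Phi)$.
\end{theorem}

\begin{proof}
\emph{Step 1: (a) implies (b), (c) and (d).} For $T\in\mathcal L_{ik}$ with $i\le1$, the map $(\xi_1,\dots,\xi_k)\mapsto T(\xi_1\odot\dots\odot\xi_k)$ is separately continuous. Since $\Phi$ is normed and barrelled, this multilinear map has finite norm. Give $\mathfrak s(\Phi)$ the topology defined by these norms of all $\alpha_k$ and $\beta_k$. Then the bracket \eqref{bracket} is continuous. So is the Baker--Campbell--Hausdorff product, which is a finite sum of iterated brackets in each degree. Transporting this topology by $\exp$, we get (b). We also get (c), because
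$$P_{02}\,\xi^{\otimes2}=2\alpha_2\xi^{\otimes2}+(\alpha_1\xi)^2+\alpha_1\beta_2\xi^{\otimes2}\quad\text{for }P=\exp\mathcal R(\alpha,\beta).$$

\emph{Step 2: (c) implies (a).} Put $\sigma_P=P_{01}$ and $v_P=P_{12}\xi^{\otimes2}$. The map $P\mapsto(\sigma_P,v_P)$ is a homomorphism from $\mathbb S(\Phi)$ to the additive group $\Phi'\times\Phi$. It is onto, because rows $0$ and $1$ can be prescribed. The part of degree $2$ of $PQP^{-1}Q^{-1}$ is $[P_{[1]},Q_{[1]}]$, so
$$(PQP^{-1}Q^{-1})_{02}\,\xi^{\otimes2}=\sigma_P(v_Q)-\sigma_Q(v_P).$$
Choose a symmetric neighborhood $O$ of $\one$ such that this number has modulus at most $1$ for $P,Q\in O$. By connectedness, $\mathbb S(\Phi)=\bigcup_nO^n$. Given $\sigma\in\Phi'$, choose $n$ and $P\in O^n$ with $(\sigma_P,v_P)=(\sigma,0)$. Additivity in $P$ gives $|\sigma(v_Q)|\le n$ for all $Q\in O$. So $\{v_Q:Q\in O\}$ is weakly bounded. This set spans $\Phi$, and Lemma~\ref{normable} applies.

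\emph{Step 3: (b) implies (a).} Suppose that $\Phi$ is not normable. Write $\Phi=\F e_0\oplus\F e_1\oplus\Psi$ with a closed subspace $\Psi$ of codimension $2$. Then $\Psi$ is not normable, and it is an inductive limit of Banach spaces, being a quotient of $\Phi$. Let $\lambda\in\Phi'$ be the coefficient of $e_0$, and extend each $\sigma\in\Psi'$ by $\sigma(e_0)=\sigma(e_1)=0$. For $\sigma\in\Psi'$, $w\in\Psi$ and $t\in\F$, let $a_\sigma$, $b_w$, $c_t$ be the umbral operators whose series $B(\xi)$ are
$$\xi+\lambda(\xi)\sigma(\xi)e_1,\qquad\xi+\lambda(\xi)^2w,\qquad\xi+t\lambda(\xi)^3e_1.$$
By \eqref{product},
\begin{equation}\label{heis}
a_\sigma a_{\sigma'}=a_{\sigma+\sigma'},\qquad b_wb_{w'}=b_{w+w'},\qquad a_\sigma b_w=c_{\sigma(w)}b_wa_\sigma.
\end{equation}

Take a topology as in (b). Since roots are unique, a homomorphism $\gamma$ on $\R$ with $\gamma(1)=P$ satisfies $\gamma(q)=P^q$ for $q\in\mathbb Q$. Hence $\mathbb Q\ni q\mapsto P^q$ is continuous for each $P$. By \eqref{heis}, $a_{q\sigma}=a_\sigma^q$ and $b_{qw}=b_w^q$ for $q\in\mathbb Q$. It follows that $q\mapsto a_{q\sigma}$ and $q\mapsto b_{qw}$ are continuous on $\mathbb K$. (In the complex case, use $a_{(q+ir)\sigma}=a_\sigma^qa_{i\sigma}^r$, and likewise for $b$.)

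Since $c_1\ne\one$, there is a neighborhood $O$ of $\one$ such that $PQP^{-1}Q^{-1}\ne c_1$ for all $P\in O^2$ and $Q\in O$. The sets $U=\{\sigma:a_\sigma\in O\}$ and $W=\{w:b_w\in O\}$ are $\mathbb K$-absorbing. Lemma~\ref{pairing} and \eqref{heis} now give a contradiction. This argument applies verbatim to $\mathbb B(\Phi)$ and $\mathbb M(\Phi)$.

\emph{Step 4: (d) implies (a).} In the setting of Step~3, formula \eqref{bracket} gives
$$[\mathcal R(0,\lambda\sigma e_1),\mathcal R(0,\lambda^2w)]=\sigma(w)Z,\qquad Z:=\mathcal R(0,\lambda^3e_1)\ne0.$$
Choose a neighborhood $O$ of zero such that $Z$ is not the bracket of an element of $O+O$ and an element of $O$. The preimages of $O$ in $\Psi'$ and $\Psi$ contradict Lemma~\ref{pairing}.
\end{proof}

\begin{remark}\label{gap}
A strict (LB)-space is normable only if it is a Banach space. For any other strict (LB)-space, $\mathbb S(\Phi)$ is therefore not a topological group, either in the topology induced by $\mathbb U(\Phi)$ or in the one transported by $\exp$. This contradicts \cite[Theorem~5.7]{FLO}. The proof of that theorem relies on \cite[Lemma~A.2]{FLO}, which asserts that the operator product is jointly continuous. There, a bilinear map is estimated on sets $\mathcal U_l\times\mathcal V_l$, and the estimate is then used on the convex hull of their union. This overlooks the cross terms, which come from $\mathcal U_l\times\mathcal V_{l'}$ with $l\ne l'$.
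\end{remark}

\section{The Sheffer Lie group}\label{lie}

\subsection{Sheffer operators with a propagation bound}

A \emph{propagation bound} is a sequence $\varphi$ of maps $\varphi_d:\mathcal E\to\mathcal E$ ($d\in\mathbb N_0$) such that
\begin{equation}\label{bound}
\varphi_0(E)=E\subset\varphi_d(E),\qquad\varphi_d(\varphi_{d'}(E))\subset\varphi_{d+d'}(E).
\end{equation}
Any maps $\psi_d:\mathcal E\to\mathcal E$ ($d\ge1$) are dominated by a propagation bound. Indeed, it suffices to choose, by induction on $d$,
\begin{equation}\label{dominate}
\varphi_d(E)\supset E+\psi_d(E)+\sum_{0<j<d}\varphi_{d-j}(\varphi_j(E)).
\end{equation}

Let $\mathcal L_{ik}^\varphi$ consist of all $T\in\mathcal L_{ik}$ with $\|T\|_{E,\varphi_{k-i}(E)}<\infty$ for each $E$, and equip it with these seminorms. It is a closed subspace of a product of Banach spaces, hence complete. Define $\mathbb V_\varphi(\Phi)$, $\mathbb M_\varphi(\Phi)$ and $\mathcal W_\varphi(\Phi)$ by using $\mathcal L^\varphi_{ik}$ in place of $\mathcal L_{ik}$, and put
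$$\mathbb S_\varphi(\Phi)=\mathbb S(\Phi)\cap\mathbb M_\varphi(\Phi),\qquad\mathfrak s_\varphi(\Phi)=\mathfrak s(\Phi)\cap\mathbb V_\varphi(\Phi).$$
We define $\mathbb B_\varphi(\Phi)$ in the same way.

\begin{theorem}\label{prop}
(i) The sets $\mathbb M_\varphi(\Phi)$, $\mathbb S_\varphi(\Phi)$, $\mathbb A(\Phi)$ and $\mathbb B_\varphi(\Phi)$ are analytic, $C^0$-regular Milnor Lie groups with global parametrization $\exp$. Their Lie algebras are closed subalgebras of $\mathbb V_\varphi(\Phi)$, that of $\mathbb S_\varphi(\Phi)$ being $\mathfrak s_\varphi(\Phi)=\mathcal R(\mathcal W_\varphi(\Phi))$. If $\Phi$ is an (LB)-space, they are $L^1$-regular Fr\'echet Lie groups.

(ii) The map $P\mapsto(A(\xi)-1,B(\xi)-\xi)$ is an analytic diffeomorphism of $\mathbb S_\varphi(\Phi)$ onto $\mathcal W_\varphi(\Phi)$.

(iii) The groups $\mathbb S_\varphi(\Phi)$ form a directed family with union $\mathbb S(\Phi)$. If $\Phi$ is locally complete, each subset of $\mathbb S(\Phi)$ that is bounded in $\mathbb U(\Phi)$ lies in one of them.

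(iv) If $\Phi$ is a strict (LB)-space, the groups in (i) and their Lie algebras are closed in $\mathbb U(\Phi)$ and carry the induced topology.
\end{theorem}

\begin{proof}
By \eqref{est} and the second condition in \eqref{bound}, the operator product $\mathcal L^\varphi_{ij}\times\mathcal L^\varphi_{jk}\to\mathcal L^\varphi_{ik}$ is jointly continuous. Also by \eqref{bound}, $\varphi_{d+d'}(E)$ contains both $\varphi_d(E)$ and $\varphi_{d'}(E)$, so $\odot$ is jointly continuous too. Hence tensor polynomials map products of the spaces $\mathcal L^\varphi_{ik}$ analytically into such products.

We apply this to $\exp$, $\log$, $\mathcal R$, $\Pi$ and the maps between $P$ and $(A,B)$. Together with Proposition~\ref{algebra}, it shows that $\mathfrak s_\varphi(\Phi)=\mathcal R(\mathcal W_\varphi(\Phi))$ is a closed subalgebra of $\mathbb V_\varphi(\Phi)$ with $\exp\mathfrak s_\varphi(\Phi)=\mathbb S_\varphi(\Phi)$. The same holds for the Appell and umbral parts; note that $\mathcal L^\varphi_{0k}=\mathcal L_{0k}$. Now (i) follows from Lemma~\ref{graded}~(i), and (ii) follows as well.

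Let $H\subset\mathbb S(\Phi)$ be a single operator, or a bounded set in the locally complete case. By Lemma~\ref{bounded}, each entry in rows $0$ and $1$ is equibounded on $H$. Hence so is each coefficient $\beta_{d+1}$ of $\log P$, $P\in H$. Choose $\psi_d(E)$ with $\|\beta_{d+1}\|_{E,\psi_d(E)}<\infty$ on $H$, and apply \eqref{dominate}. This formula also gives a common upper bound for two propagation bounds, and (iii) follows.

Part (iv) holds because each term of a countable strict inductive limit of Banach spaces is a closed topological subspace of the limit.
\end{proof}

For example, let $\Phi=C_{\mathrm c}(\R^m)$, and let $\Phi_n$ consist of the functions supported in the ball of radius $n$. For $r\in\mathbb N_0$, the formula $\varphi_d(\Phi_n)=\Phi_{n+rd}$ defines a propagation bound. Already for $r=0$, the group $\mathbb S_\varphi(\Phi)$ contains all Sheffer operators with $B(\xi)(x)=b(\xi(x))$ for a scalar series $b$.

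For $\sigma\in\Phi'$, let $D_\sigma=\mathcal R(\sigma,0)$ and $T_\sigma=\exp D_\sigma$. Thus $T_\sigma$ is the translation $(T_\sigma p)(\omega)=p(\omega+\sigma)$. Each group $\mathbb S_\varphi(\Phi)$ satisfies the assumptions on $G$ in the next theorem, so a propagation bound is necessary as well as sufficient.

\begin{theorem}\label{max}
Let $\Phi$ be locally complete, and let $G$ be a subgroup of $\mathbb S(\Phi)$ that contains all translations. Suppose that $G$ has a connected group topology for which the curves $\R\ni t\mapsto T_{t\sigma}$ and the maps $P\mapsto P_{0k}\in\mathcal L_{0k}$ are continuous. Then $G\subset\mathbb S_\varphi(\Phi)$ for some propagation bound $\varphi$.
\end{theorem}

\begin{proof}
For $P$ as in \eqref{sheffer}, let $\ell_j(P)\in\mathcal L_{0j}$ be the $j$th coefficient of $\log A(\xi)$. It is a $\odot$-polynomial in $P_{01},\dots,P_{0j}$, so it is continuous on $G$ by \eqref{est}. By \eqref{product}, $P^{-1}T_\sigma P\,\e(\xi)=e^{\sigma(B(\xi))}\e(\xi)$, and so
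$$\ell_j(P^{-1}T_\sigma P)=\sigma\circ B_j.$$

Fix $E$ and $k\ge2$. Choose a neighborhood $O$ of $\one$ such that $\|\ell_j(P^{-1}QP)\|_E\le1$ for $P,Q\in O$ and $1\le j\le k$. For each $\sigma$ there is $t>0$ with $T_{t\sigma}\in O$. Hence the set
$$\{B_jf:\ P\in O,\ 1\le j\le k,\ \|f\|_{E^{\hat\odot j}}\le1\}$$
is weakly bounded, so it is bounded in some $F$. Since $P_{1k}=k!\sum_{j=1}^kA_{k-j}\odot B_j$, the set $O$ lies in the vector space
$$Y=\{Q\in\mathbb U(\Phi):\|Q_{1k}\|_{E,F}<\infty\}.$$

We claim that $G\subset Y$. Choose a symmetric neighborhood $O_1$ of $\one$ with $O_1^k\subset O$. By connectedness, each $P\in G$ is a product $(\one+N_1)\cdots(\one+N_n)$ with $\one+N_j\in O_1$. Expand this product. A term with at least $k$ factors $N_j$ has zero $(1,k)$ entry. A term with fewer factors is a linear combination of elements of $O_1^k$. This proves the claim.

For $P\in G$, the entry $(\log P)_{1k}$ is a linear combination of finitely many entries $(P^n)_{1k}$. So $\log P\in Y$, and the coefficient $\beta_k$ of $\log P$ satisfies $\|\beta_k\|_{E,F}<\infty$. (Here $E\subset F$, because $B_1=\one_1$.) Put $\psi_{k-1}(E)=F$ and choose $\varphi$ by \eqref{dominate}. Then $\log G\subset\mathfrak s_\varphi(\Phi)$.
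\end{proof}

\begin{corollary}\label{closed}
Let $\Phi$ be a strict (LB)-space, and let $\mathfrak h$ be a closed Lie subalgebra of $\mathfrak s(\Phi)$ containing all $D_\sigma$. Give the group $G=\exp\mathfrak h$ the topology induced by $\mathbb U(\Phi)$. The following statements are equivalent:

(a) $G$ is a topological group;

(b) $\mathfrak h\subset\mathfrak s_\varphi(\Phi)$ for some $\varphi$;

(c) $\mathfrak h$ is metrizable;

(d) $G$ is an $L^1$-regular Fr\'echet Lie group with global parametrization $\exp$.
\end{corollary}

\begin{proof}
The set $G$ is a group because $\mathfrak h$ is closed under the Baker--Campbell--Hausdorff product. It is connected because the curves $t\mapsto\exp(tV)$ are continuous. So (a) implies (b) by Theorem~\ref{max}. By Theorem~\ref{prop}~(iv) and Lemma~\ref{graded}, (b) implies (c) and (d). Clearly (d) implies (a).

Assume (c). Then $\mathfrak h$ is a Fr\'echet space, since $\mathbb U(\Phi)$ is complete. For fixed $k$ and $n$, it is the union over $m$ of its closed subspaces $\{\|\beta_k\|_{\Phi_n,\Phi_m}<\infty\}$. By Baire's theorem, it equals one of them. Now \eqref{dominate} gives (b).
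\end{proof}

\subsection{The whole group $\mathbb S(\Phi)$}

\begin{theorem}\label{main}
(i) Let $\Phi$ be locally complete. Then $\mathbb S(\Phi)$, $\mathbb A(\Phi)$ and $\mathbb B(\Phi)$ are regular convenient Lie groups. Their Lie algebras are $\mathfrak s(\Phi)$, $\mathfrak a(\Phi)$ and $\mathfrak b(\Phi)$ with the bracket \eqref{bracket}, and $\exp$ is both their exponential map and a global parametrization. The map $P\mapsto(A(\xi)-1,B(\xi)-\xi)$ is a diffeomorphism of $\mathbb S(\Phi)$ onto $\mathcal W(\Phi)$. A curve $P(t)$ in $\mathbb S(\Phi)$ is smooth if and only if the functions
\begin{equation}\label{scalar}
t\mapsto(P(t)p)(\omega),\qquad p\in\mathcal P(\Phi'),\ \omega\in\Phi',
\end{equation}
are smooth. If $\Phi$ is a strict (LB)-space, then $\mathbb M(\Phi)$ is also a regular convenient Lie group, and the three groups are split Lie subgroups of it.

(ii) If $\Phi$ is not locally complete, there is a smooth curve $V:[0,1]\to\mathfrak b(\Phi)$ for which the equation $P'(t)=P(t)V(t)$ has no solution in $\mathbb M(\Phi)$.

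(iii) The map $\exp:\mathfrak s(\Phi)\to\mathbb S(\Phi)$ is a global parametrization of a regular Milnor Lie group if and only if $\Phi$ is a Banach space. In that case, $\mathbb S(\Phi)$ is analytic and $L^1$-regular.
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{bounded}, the factors of $\mathcal W(\Phi)$ are locally complete and their bounded sets are equibounded. By \eqref{est}, each component of a tensor polynomial on $\mathcal W(\Phi)$ is then a finite sum of diagonals of bounded multilinear maps. So it is smooth in the convenient sense. In particular, the bracket \eqref{bracket} is bounded, and Lemma~\ref{graded}~(ii) gives the Lie structures. The changes of coordinates between $(\alpha,\beta)$ and $(A,B)$ are tensor polynomials, hence smooth.

The entries of $\exp\mathcal R(\alpha,\beta)$ are smooth for the same reason. So the functions \eqref{scalar} are smooth along a smooth curve. Conversely, suppose that they are smooth. Take $p=\langle\cdot^{\otimes k},f\rangle$, evaluate at $s\omega$ for $k+1$ different values of $s$, and interpolate. This shows that each function $\langle\omega^{\otimes i},P_{ik}(t)f\rangle$ is smooth. By Lemma~\ref{bounded}~(ii), rows $0$ and $1$ of $P(t)$ are smooth, and hence so are $A$ and $B$.

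For a strict (LB)-space, Lemma~\ref{bounded}~(i) holds for all entries, so Lemma~\ref{graded}~(ii) applies to $\mathbb V(\Phi)$. The three subalgebras are complemented in it by Proposition~\ref{algebra}.

(ii) There is a smooth curve $v$ in $\Phi$ without an antiderivative. It has none on some compact interval, which we may take to be $[0,1]$. Choose $\lambda\in\Phi'$ and $e_0\in\Phi$ with $\lambda(e_0)=1$. The linear map $w\mapsto\mathcal R(0,\lambda^2w)$ is continuous on each step, hence on $\Phi$. So $V(t)=\mathcal R(0,\lambda^2v(t))$ is smooth. A solution would satisfy $P_{12}'=V_{12}$, and then $\frac12P_{12}(t)e_0^{\otimes2}$ would be an antiderivative of $v$.

(iii) For a Banach space there is only one propagation bound, $\mathcal L_{ik}^\varphi=\mathcal L_{ik}$, and Theorem~\ref{prop} applies. Conversely, let $\exp$ parametrize a regular Milnor Lie group. Then $\Phi$ is normable by Theorem~\ref{top}. The map $P\mapsto P_{12}=(\log P)_{12}$ is a smooth homomorphism to the additive group $\mathcal L_{12}$. So it sends the evolution of a smooth curve $V$ to an antiderivative of $V_{12}$. By the proof of (ii), $\Phi$ is locally complete, hence a Banach space.
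\end{proof}

A convenient smooth structure is determined by its smooth curves. By \eqref{scalar}, the structure in (i) therefore depends only on the action of $\mathbb S(\Phi)$ on polynomials, and not on our choice of operator topologies.

\subsection{Non-monic Sheffer operators}

Let $\mathrm{GL}(\Phi)$ be the group of topological automorphisms of $\Phi$, and let $H$ be a subgroup of it. Denote by $\mathbb S^H(\Phi)$ the set of all $P\in\mathbb U(\Phi)$ that satisfy \eqref{sheffer} with $A_0\in\F^\times$ and $B_1\in H$. For $H=\mathrm{GL}(\Phi)$ we write $\widetilde{\mathbb S}(\Phi)$. Let $\Gamma(c,T)$ be the diagonal matrix with entries $c\,T^{\odot k}$, so that $\Gamma(c,T)\e(\xi)=c\,\e(T\xi)$. Formula \eqref{product} remains valid, and $P\,\Gamma(A_0,B_1)^{-1}\in\mathbb S(\Phi)$. Moreover, by \eqref{R},
\begin{equation}\label{action}
\Gamma(c,T)\,\mathcal R(\alpha,\beta)\,\Gamma(c,T)^{-1}=\mathcal R\big(\alpha\circ T^{-1},\,T\circ\beta\circ T^{-1}\big).
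\end{equation}
Hence $\mathbb S^H(\Phi)=\mathbb S(\Phi)\rtimes(\F^\times\times H)$.

\begin{theorem}\label{nonmonic}
(i) Let $\Phi$ be a Banach space. Then $\widetilde{\mathbb S}(\Phi)$ is an analytic, $L^1$-regular Fr\'echet Lie group. Its Lie algebra consists of the operators \eqref{R} in which arbitrary terms $\alpha_0\in\F$ and $\beta_1\in\mathcal L_{11}$ are allowed. The bracket is still \eqref{bracket}.

(ii) Let $\Phi$ be locally complete, and let $H$ be a regular convenient Lie group on which all functions $T\mapsto\langle\omega,T\xi\rangle$ are smooth. Then $\mathbb S^H(\Phi)$ is a regular convenient Lie group.

(iii) If $\Phi$ is not normable, then no Hausdorff group topology on $\widetilde{\mathbb S}(\Phi)$ makes all curves $t\mapsto\exp(tV)$, $V\in\mathfrak s(\Phi)$, continuous.

(iv) Let $\Phi$ be a strict (LB)-space that is not a Banach space. Then $\widetilde{\mathbb S}(\Phi)$ has no structure of a regular Lie group, in either sense, for which the functions $P\mapsto(Pp)(\omega)$ and the curves $t\mapsto\Gamma(1,\one_1+tS)$, with $S\in\mathcal L_{11}$ and $S^2=0$, are smooth.
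\end{theorem}

\begin{proof}
(i) The action \eqref{action} is a tensor polynomial in $(T,T^{-1},\alpha,\beta)$. So it is an analytic action of the Banach Lie group $\F^\times\times\mathrm{GL}(\Phi)$, and the semidirect product is an analytic Lie group. It is $L^1$-regular by Theorem~\ref{main}~(iii) and the facts quoted in Subsection~\ref{notions}.

The inclusion of this group into the Fr\'echet algebra $\mathbb U(\Phi)$ is analytic and multiplicative. So its derivative at the identity takes Lie brackets to commutators. This derivative is the injective map
$$(V,\alpha_0,\beta_1)\mapsto V+\operatorname{diag}(\alpha_0\one_k+k\,\beta_1\odot\one_{k-1}),$$
whose range is as stated. The proof of \eqref{bracket} applies unchanged.

(ii) By Lemma~\ref{bounded}~(ii), $T\mapsto T$ and $T\mapsto T^{-1}$ are smooth maps $H\to\mathcal L_{11}$. So the action \eqref{action} is smooth, as in the proof of Theorem~\ref{main}~(i). Regularity passes to the semidirect product by Subsection~\ref{notions}.

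(iii) Restrict the topology to $\mathbb S(\Phi)$ and apply Theorem~\ref{top}.

(iv) We may assume that $\Phi_{n-1}\ne\Phi_n$ for all $n\ge1$, where $\Phi_0=\{0\}$. Inductively, choose $e_n\in\Phi_n\setminus\Phi_{n-1}$ annihilated by $\lambda_1,\dots,\lambda_{n-1}$, by subtracting a combination of $e_1,\dots,e_{n-1}$ if necessary. Then choose $\lambda_n\in\Phi'$ that vanishes on $\Phi_{n-1}$ and has $\lambda_n(e_n)=1$. Define
$$S_0\xi=\sum_{n\text{ even}}\lambda_n(\xi)e_{n+1},\qquad S_1\xi=\sum_{n\text{ odd}}\lambda_n(\xi)e_{n+1},\qquad S=S_0+S_1.$$
The sums are finite on each step, so these operators are continuous. We have $S_0^2=S_1^2=0$ and $S^ne_1=e_{n+1}$.

Suppose that a structure as in (iv) exists. The map $\rho(P)=B_1=P_{11}/P_{00}$ is a homomorphism to $\mathrm{GL}(\Phi)$, and the functions $\langle\omega,\rho(P)\xi\rangle$ are smooth. By regularity, there is a smooth one-parameter subgroup $g(t)$ with the same tangent vector at $0$ as the curve $\Gamma(1,\one_1+tS_0)\Gamma(1,\one_1+tS_1)$. Put $u(t)=\rho(g(t))$. Then $\langle\omega,u(t)\xi\rangle$ has derivative $\langle\omega,S\xi\rangle$ at $t=0$, for all $\omega$ and $\xi$. The group law gives
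$$\frac d{dt}\langle\omega,u(t)\xi\rangle=\langle\omega,u(t)S\xi\rangle.$$
So the $n$th derivative of $\lambda_{n+1}(u(t)e_1)$ at $t=0$ equals $1$, for each $n$. But $\{u(t)e_1:|t|\le1\}$ is weakly bounded, so it lies in some $\Phi_n$, on which $\lambda_{n+1}$ vanishes. This is a contradiction.
\end{proof}

\subsection{Concluding remarks and the Riordan group}

The map $[P_{ik}]\mapsto[(i!/k!)P_{ik}]$ is conjugation by a diagonal matrix with scalar entries. It preserves all the spaces of matrices and all the topologies used above. It takes $\mathbb S(\Phi)$ onto the Riordan group of \cite[Section~5.4]{FLO}, which is defined by $\sum_kP_{ik}\xi^{\otimes k}=A(\xi)B(\xi)^{\odot i}$. Hence our results carry over to that group.

Two questions are not settled here. First, Theorem~\ref{top} does not exclude a connected Milnor Lie group structure over a non-normable $\Phi$ that has neither a surjective exponential map nor continuous matrix entries. Second, Theorem~\ref{nonmonic} does not decide whether the full non-monic group can be a regular convenient Lie group over a non-normable space that is not a strict (LB)-space.

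\appendix
\section{Appendix: Lie groups of graded Lie algebras}

\subsection{Two notions of a regular Lie group}\label{notions}

A \emph{Milnor Lie group} \cite{Milnor,Neeb} is modeled on an l.c.s., and its operations are continuous and have continuous iterated directional derivatives. In particular, it is a Hausdorff topological group, and its Lie bracket is jointly continuous. A map into a product whose components are continuous polynomials is analytic. In the real case, this means that it extends to a complex analytic map of the complexifications.

A \emph{convenient Lie group} \cite[Section~36]{KM} is modeled on a locally complete space, and its operations send smooth curves to smooth curves. Bounded multilinear maps are smooth in this sense \cite[Section~5]{KM}.

In either setting, the \emph{evolution} of a curve $\gamma$ in the Lie algebra is the solution of $g'(t)=g(t)\cdot\gamma(t)$ with $g(0)=e$. The group is \emph{regular} if each smooth curve has an evolution and $g(1)$ depends smoothly on $\gamma$. A Milnor Lie group is \emph{$C^0$-regular} if each $\gamma\in C([0,1];\mathfrak g)$ has a $C^1$ evolution that depends smoothly on $\gamma$. A Fr\'echet Lie group is \emph{$L^1$-regular} if the same holds with $\gamma\in L^1([0,1];\mathfrak g)$ and absolutely continuous evolutions.

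We use the following results. $L^1$-regularity implies $C^0$-regularity, which implies regularity, and Banach Lie groups are $L^1$-regular \cite[Theorems~A and~C]{Gloeckner}. A smooth semidirect product of two $L^1$-regular Fr\'echet Lie groups is $L^1$-regular \cite[Theorem~G]{Gloeckner}. A smooth semidirect product of two regular convenient Lie groups is regular \cite[38.6]{KM}.

\subsection{Integration degree by degree}

Let $\mathfrak g=\prod_{d\ge1}\mathfrak g_d$ be a product of l.c.s.'s with a Lie bracket of the form $[x,y]_d=\sum_{j+l=d}[x_j,y_l]$. The Baker--Campbell--Hausdorff series $x*y=x+y+\frac12[x,y]+\cdots$ is finite in each degree. It makes $\mathfrak g$ a group with inversion $x\mapsto-x$, and each closed Lie subalgebra $\mathfrak h$ is a subgroup. For $\mathfrak g\subset\mathbb V(\Phi)$ we have $\exp(x*y)=\exp x\exp y$. The following lemma is a version of a standard argument, cf.\ \cite{BDS,BS,Magnot}.

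\begin{lemma}\label{graded}
(i) Suppose that the $\mathfrak g_d$ are complete and the brackets $\mathfrak g_j\times\mathfrak g_l\to\mathfrak g_{j+l}$ are continuous. Then $(\mathfrak h,*)$ is an analytic, $C^0$-regular Milnor Lie group. It is $L^1$-regular if the $\mathfrak g_d$ are Fr\'echet spaces.

(ii) Suppose that the $\mathfrak g_d$ are locally complete and the brackets are bounded. Then $(\mathfrak h,*)$ is a regular convenient Lie group.

In both cases, the Lie algebra is $\mathfrak h$ and the exponential map is the identity.
\end{lemma}

\begin{proof}
Each component of $x*y$ is a continuous, respectively bounded, polynomial. This gives the Lie group structure. The quadratic term of $x*y$ identifies the Lie bracket, and the identity $(sx)*(tx)=(s+t)x$ identifies the exponential map.

The part of $x*y$ that is linear in $y$ is $\sum_{n\ge0}b_n(\operatorname{ad}x)^ny$, where $\sum_nb_nz^n=z/(1-e^{-z})$. So the evolution equation is
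\begin{equation}\label{evol}
x(t)=\int_0^t\sum_{n\ge0}b_n(\operatorname{ad}x(r))^n\gamma(r)\,dr.
\end{equation}
Component $d$ of the integrand involves only $x_1,\dots,x_{d-1}$ and $\gamma_1,\dots,\gamma_d$. Hence \eqref{evol} has a unique solution in $\mathfrak g$, and $x_d$ is obtained from $\gamma_1,\dots,\gamma_d$ by finitely many linear combinations, pointwise brackets and integrations.

In case (i), the pointwise bracket is continuous as a map $C\times C\to C$, and integration is continuous as a map $C\to C^1$. For Fr\'echet spaces, they are also continuous as maps $C\times L^1\to L^1$ and $L^1\to AC$, where $AC$ is the space of absolutely continuous curves. In case (ii), both operations are bounded on the spaces of smooth curves, by the Leibniz rule and local completeness. So $\gamma\mapsto x_d$ is a continuous, respectively bounded, polynomial, and $\gamma\mapsto x$ is smooth.

Finally, let $\gamma$ take values in $\mathfrak h$. The Picard iterates for \eqref{evol}, started at $0$, stay in $\mathfrak h$ because $\mathfrak h$ is a closed subalgebra. The $n$th iterate agrees with $x$ in all degrees $d\le n$. Hence $x$ takes values in $\mathfrak h$.
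\end{proof}

\end{document}
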